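\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Measuring the Temporal Distinguishability of an $N$-Photon State\\
with a Number of Events Independent of $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a randomly set polarization analyzer with photon counting
measures the temporal distinguishability of $N$ photons in two
polarization modes, for any $N$ and any temporal state. The fidelity to
the ideal state, and the weight of every other symmetry type, has an
unbiased estimator whose variance is bounded by an absolute constant.
Accuracy $\epsilon$ at confidence $1-\delta$ thus takes
$O(\epsilon^{-2}\log\delta^{-1})$ events, which is optimal up to a
constant among all quantum measurements. The same bound holds for the
fidelity of an arbitrary $N$-qubit state to any Dicke state, using only
collective spin measurements.
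\end{abstract}

\maketitle

Many multi-photon experiments treat the pairs emitted by a parametric
down-converter during one pump pulse as a single state
$|n\rangle_H|n\rangle_V$. This is justified only if nothing in their
temporal structure tells the photons apart. The assumption has to be
checked, and events become scarce as the photon number $N=2n$ grows. How
many events does it take to measure how well the assumption holds?

Interference between two pairs was studied by Ou, Rhee, and Wang
\cite{rhee}. Following a proposal of Ou \cite{ou}, Xiang {\it et al.}
\cite{xiang} used the visibility of a NOON-state projection to separate
the temporal scenarios of four and six photons. That method gives one
number, from coincidences that become exponentially rare with $N$.
Adamson {\it et al.} \cite{adamson} identified all the information
accessible in such a state and showed how to obtain it by tomography.
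For one photon in each of $N$ modes, Fourier interferometers have
recently made the test efficient \cite{sanz,schadow}, and Robbio {\it et
al.} \cite{robbio} estimate the fidelity of any such state with a number
of events independent of $N$. They use the fact that exchanging two
photons is then an exchange of two modes. This fails in down-conversion,
where $n$ photons share each mode.

The two-mode problem is also that of measuring the fidelity to a Dicke
state. There, the bound for direct fidelity estimation \cite{dfe} is
$O(N^{2k})$ for $k$ excitations \cite{park}. Verification to infidelity
$\epsilon$ takes $O(N/\epsilon)$ tests, or $O(\sqrt N/\epsilon)$ for
$k=1$, and addresses the qubits individually \cite{verif}. Collective
measurements suffice for tomography \cite{toth} and for symmetric
classical shadows \cite{shadows}, with general bounds that are
polynomial in $N$. We know of no earlier bound independent of $N$.

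In this letter we prove such a bound, for the fidelity and for the
weight of every symmetry type. We use the spin-tomography kernel of
D'Ariano, Maccone, and Paini \cite{dmp}. What is new is the distribution
of analyzer settings and the proof that it keeps the variance bounded
for all states. The work is theoretical.

Regard the polarization of each photon as a spin $1/2$, with total spin
$\vec S$ and $S_z=(n_H-n_V)/2$. Tracing out the temporal variables
leaves a state $\rho$ of $N$ spins. Let $\Pi_{JM}$ project on total spin
$J$ and $S_z=M$, and put
\begin{equation}
q_{JM}={\rm Tr}\,\rho\,\Pi_{JM}.
\end{equation}
By Bose symmetry, spin $J$ accompanies a temporal wave function of
symmetry type $(N/2+J,N/2-J)$. In particular $F=q_{N/2,M}$ is the
fidelity to the ideal state $|N/2+M\rangle_H|N/2-M\rangle_V$, which is a
Dicke state. If $n_H$ is definite, $\rho$ commutes with $S_z$ and with
all permutations, so it is a combination of the $\Pi_{JM}$. The weights
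$q_{JM}$ are then all that a time-insensitive measurement can reveal
\cite{adamson}, and $1-F$ is the trace distance from the ideal state.
Type-II down-conversion has $M=0$. Our main result needs none of these
properties and holds for every $\rho$.

The arrangement consists of wave plates, one polarization beam splitter,
and two photon counters. It measures the component of $\vec S$ along an
axis with polar angle $\theta$ and azimuth $\varphi$. The outcome $m$ is
half the difference of the two counts. We take $\varphi$ uniformly at
random, so that
\begin{equation}
P(m|\theta)=\sum_{J',M'}q_{J'M'}\,[d^{J'}_{mM'}(\theta)]^2,
\label{P}
\end{equation}
where $d^J_{mM}(\theta)=\langle J,m|e^{-i\theta S_y}|J,M\rangle$, taken
as zero for $|m|>J$.

Fix the weight $q_{JM}$ to be measured. Let $R=\sqrt{J(J+1)}$ and define
$\alpha\in(0,\pi/2]$ by $R\cos\alpha=|M|$, with $\alpha=\pi/2$ if $M=0$.
Write $\vartheta=\min(\theta,\pi-\theta)$. For each event, draw
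$\theta\in[0,\pi]$ from the density
\begin{equation}
\nu(\theta)=\frac1Z\left[\frac{\alpha}{\alpha^2+\vartheta^2}
+\frac{\chi}{\sqrt{\alpha|\vartheta-\alpha|}}\right],
\label{nu}
\end{equation}
where $\chi=1$ if $|\vartheta-\alpha|<\alpha/2$ and $\chi=0$ otherwise.
The normalization obeys $Z\le\pi+4\sqrt2<9$. With
$p_m=[d^J_{mM}(\theta)]^2$, give the event the score
$f=K(m,\theta)/\nu(\theta)$, where
\begin{equation}
K(m,\theta)=\frac{2J+1}{4}\sin\theta\,(2p_m-p_{m+1}-p_{m-1}).
\label{K}
\end{equation}

Our result is the following. {\em There is an absolute constant $C_0$
such that, for all $N$, $J$, $M$ and every state $\rho$ of $N$ spins,}
\begin{equation}
\langle f\rangle=q_{JM},\qquad \langle f^2\rangle\le C_0 .
\label{main}
\end{equation}

To use it, average $f$ over groups of $\lceil4C_0/\epsilon^2\rceil$
events and take the median of $\lceil8\ln\delta^{-1}\rceil$ groups. By
the inequalities of Chebyshev and Hoeffding, the median is within
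$\epsilon$ of $q_{JM}$ with probability at least $1-\delta$. This number
of events is optimal up to a constant. Indeed, mix a state in the sector
$(J,M)$ and one in another sector with weights $1/2\pm2\epsilon$. Any
measurement on copies of the mixture can be simulated from tosses of a
coin with this bias, and finding the sign takes
$\Omega(\epsilon^{-2}\log\delta^{-1})$ tosses for
$\epsilon,\delta\le1/8$.

We now prove Eq.~(\ref{main}). Below, $C$ denotes absolute constants
that may change from line to line, $x=\cos\theta$, $s=\sin\theta$, and a
prime on a function is a derivative with respect to $\theta$.

{\em Mean value.} --- This step is the argument of Ref.~\cite{dmp},
applied to two spins that may differ. For a rotation $g$ by
$\omega\in[0,2\pi]$ about the axis $(\theta,\varphi)$, the diagonal
matrix element is $D^J_{MM}(g)=\sum_mp_me^{-im\omega}$. The Haar measure
of SU(2) is
$dg=s\sin^2(\omega/2)\,d\omega\,d\theta\,d\varphi/4\pi^2$, and Schur
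orthogonality reads
\[
(2J+1)\int \overline{D^J_{MM}}\,D^{J'}_{M'M'}\,dg
=\delta_{JJ'}\delta_{MM'}.
\]
For integer $l$, the integral of $\sin^2(\omega/2)e^{il\omega}$ is $\pi$
if $l=0$, $-\pi/2$ if $l=\pm1$, and zero otherwise. All projections that
occur for a given $N$ differ by integers, so
\[
\int_0^\pi\!d\theta\sum_mK(m,\theta)[d^{J'}_{mM'}(\theta)]^2
=\delta_{JJ'}\delta_{MM'}.
\]
With Eq.~(\ref{P}) this gives $\langle f\rangle=q_{JM}$.

{\em Size of the kernel.} --- For $J=0$ we have $|K|\le1/2$ and
$\nu\ge1/(9\pi)$, which settles that case. Let $J\ge1/2$ from now on.
The kernel vanishes for $|m|>J+1$. For the other outcomes define
$\beta\in(0,\pi/2]$ by $R\cos\beta=\min(|m|,J)$, and put
\[
\mu=\min(\alpha,\beta),\quad \gamma=\max(\alpha,\beta),\quad
\Delta=|\vartheta-\gamma|.
\]
We shall show that
\begin{equation}
|K(m,\theta)|\le \frac{C\mu^3}{\beta^2(\mu^2+\Delta^2)} .
\label{env}
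\end{equation}

For $|m|\le J$ write $d_m=d^J_{mM}(\theta)$, $y_m=s\,d_m'$,
$B_m=M-mx$, and $c_m=\sqrt{R^2-m(m+1)}$. The $d_m$ are the components of
$\psi=e^{-i\theta S_y}|J,M\rangle$. The equations $\psi'=-iS_y\psi$ and
$(xS_z+sS_x)\psi=M\psi$ give
\begin{equation}
\begin{split}
s\,c_m\,d_{m+1}&=B_md_m+y_m,\\
s\,c_{m-1}\,d_{m-1}&=B_md_m-y_m .
\end{split}
\label{rec}
\end{equation}
We drop the index $m$ when no confusion can arise. We also use the
standard relations \cite{var}
\begin{gather}
s\,y'=-Wd,\qquad \int_0^\pi s\,p\,d\theta=\frac2{2J+1}\le\frac1R,
\label{ode}\\
\begin{split}
W&=s^2(R^2-m^2)-(M-mx)^2\\
 &=s^2(R^2-M^2)-(m-Mx)^2 ,
\end{split}
\label{W}
\end{gather}
and $d^J_{mM}=(-1)^{m-M}d^J_{Mm}$. Define
\[
\lambda=\sqrt{R^2-\max(m^2,M^2)},\quad
Y=\frac{y^2+|W|p}{s}+R\,s\,p .
\]
Then $\lambda=R\sin\mu$, $\lambda^2\ge J$, and
$R\le\sqrt3J\le\sqrt3\lambda^2$. The quantities $p$, $y^2$, $yd$, $W$,
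$\lambda$, and $Y$ are unchanged when $m$ and $M$ are exchanged. In
steps (i) and (ii) we may therefore suppose $|M|\ge|m|$, so that
$\lambda^2=R^2-M^2$.

(i) We first bound $Y$ uniformly in $\theta$, using a quadratic form in
the spirit of Sonin's method \cite{szego}:
\[
T_m=y_m^2+x\,y_md_m+W_mp_m .
\]
Use Eq.~(\ref{rec}) to express $y_m$ and $y_{m+1}$ through $d_m$ and
$d_{m+1}$. The result is
\begin{align*}
T_m&=X_m+(m-Mx)p_m,\\
T_{m+1}&=X_m-(m+1-Mx)p_{m+1},
\end{align*}
with the same
\[
X_m=s^2c_m^2(p_m+p_{m+1})-(2B_m-x)s\,c_md_md_{m+1}.
\]
Now $X_J=0$, and in the state $\psi$ the operator $S_z$ has mean $Mx$
and variance $s^2\lambda^2/2$. Summing downward from $m=J$ and using
$\sum_l(l-Mx)p_l=0$, we find
\[
T_m=\sum_{l>m}(l-Mx)p_l-\sum_{l<m}(l-Mx)p_l .
\]
By the Cauchy--Schwarz inequality, $|T|\le s\lambda/\sqrt2$. Also
$|d|\le1$ and $|d'|\le\|S_y\psi\|=\lambda/\sqrt2$, so
$|yd|\le s\lambda/\sqrt2$.

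The function $y^2/s=s\,d'^2$ vanishes at $\theta=0$ and $\pi$. At a
positive maximum we have $sy'=xy/2$. There Eq.~(\ref{ode}) gives
$Wp=-xyd/2$, and hence $y^2=T-xyd/2$. It follows that
$y^2/s\le3\lambda/(2\sqrt2)$ for every $\theta$. Since
$|W|p\le|T|+y^2+|yd|$, we obtain
\begin{equation}
y^2+|W|p\le4s\lambda .
\label{u1}
\end{equation}

The remaining term of $Y$ needs a bound of the type proved in
Ref.~\cite{haag}, and a weak one is enough. Integration by parts and
$W\le s^2\lambda^2$ give
\[
\int_0^\pi s\,d'^2d\theta=\int_0^\pi\frac{Wp}{s}\,d\theta
\le\frac{\lambda^2}{R}.
\]
Next split $\int_0^\pi|x|p\,d\theta$ at $s=R^{-1/2}$. Using $p\le1$ for
smaller $s$ and Eq.~(\ref{ode}) for larger $s$, this integral is at most
$3R^{-1/2}\le4\lambda/R$. As $sp$ vanishes at both ends,
\[
2sp\le\int_0^\pi\big(|x|p+2s|dd'|\big)d\theta\le\frac{6\lambda}{R}.
\]
Together with Eq.~(\ref{u1}) this proves
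\begin{equation}
Y\le7\lambda .
\label{u2}
\end{equation}

(ii) We next show that $Y$ decays with $\Delta$. Put $A=m-Mx$, and first
suppose $|A|\ge4(1+s\lambda)$. Let $p_\pm$ and $W_\pm$ denote $p$ and
$W$ with $M$ replaced by $M\pm1$, where $p_\pm=0$ if $|M\pm1|>J$.
Exchange $m$ and $M$ in Eq.~(\ref{rec}), square, and add. Because
$c_M^2=\lambda^2-M$ and $c_{M-1}^2=\lambda^2+M$ are at most
$2\lambda^2$, we get
\[
y^2+A^2p\le s^2\lambda^2(p_++p_-).
\]
We have $R^2-(M\pm1)^2\le3\lambda^2$ and $|A\mp x|\ge3|A|/4$, so
Eq.~(\ref{W}) gives $|W_\pm|\ge3A^2/8$. Equation (\ref{u1}) for the
pairs $(m,M\pm1)$ then yields $p_\pm\le Cs\lambda/A^2$. Moreover
$|W|\le A^2$ and $Rs^2\le\sqrt3s^2\lambda^2\le A^2$. Therefore
\begin{equation}
Y\le\frac{2(y^2+A^2p)}{s}\le\frac{C\lambda(1+s\lambda)^2}{A^2}.
\label{dec}
\end{equation}
For $|A|<4(1+s\lambda)$ the last bound on $Y$ follows from
Eq.~(\ref{u2}), so it always holds.

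To express it in angles, note that
\begin{align*}
|A|/R&\ge|\cos\gamma-\cos\mu\cos\vartheta|\\
&\ge|\cos\gamma-\cos\vartheta|-\mu^2/2\\
&\ge(\gamma+\vartheta)\Delta/5-\mu^2/2 .
\end{align*}
The last line uses $\sin t\ge2t/\pi$ on $[0,\pi/2]$. If
$\Delta\ge5\mu$, then $|A|\ge R(\gamma+\vartheta)\Delta/10$. On the
other hand $\lambda\le R\mu$ and
$1\le\sqrt3\lambda^2/R\le\sqrt3R\mu^2$, so
$1+s\lambda\le\sqrt3R\mu(\gamma+\vartheta)$. Using Eq.~(\ref{dec}) for
$\Delta\ge5\mu$ and Eq.~(\ref{u2}) otherwise, we arrive at
\begin{equation}
Y\le\frac{CR\mu^3}{\mu^2+\Delta^2}.
\label{Y}
\end{equation}

(iii) Finally we bound $K$ by $Y$, with no assumption on the order of
$|m|$ and $|M|$. Put $L=R^2-m^2=R^2\sin^2\beta$, so that $c_m^2=L-m$ and
$c_{m-1}^2=L+m$. Squaring Eq.~(\ref{rec}) gives
\begin{multline}
s^2(L^2-m^2)(p_{m+1}+p_{m-1}-2p_m)\\
=2\left[L(y^2-Wp)+2mB\,yd+s^2m^2p\right].
\label{second}
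\end{multline}
Let $|m|\le J-1$. Then $L\ge3|m|$ and $m^2/L\le R$. Since
$B^2\le s^2L+|W|$,
\[
\frac{|2mB\,yd|}{L}\le y^2+\frac{m^2B^2p}{L^2}\le y^2+|W|p+Rs^2p .
\]
The bracket in Eq.~(\ref{second}) is thus at most $2LsY$ in modulus, and
\begin{equation}
|K|\le CRY/L .
\label{KY}
\end{equation}
For $m=J$ we have $L=J$ and $c_J=0$. Equation (\ref{rec}) then gives
$Bd=-y$ and $sp_{J-1}=2y^2/(Js)\le2Y/J$, while $sp_J\le Y/J$. So both
$K(J,\theta)$ and $K(J+1,\theta)$ obey Eq.~(\ref{KY}), with $Y$ and $L$
taken at $m=J$. The outcomes $-J$ and $-J-1$ are treated in the same
way. Equations (\ref{Y}) and (\ref{KY}), with
$\sin\beta\ge2\beta/\pi$, prove Eq.~(\ref{env}).

{\em Variance.} --- We must bound
\begin{equation}
\langle f^2\rangle=\int_0^\pi\!d\theta\sum_mP(m|\theta)
\frac{K(m,\theta)^2}{\nu(\theta)} .
\label{f2}
\end{equation}
Let $h=\alpha/(\alpha^2+\vartheta^2)$. If $\beta\ge\alpha$, the right
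side of Eq.~(\ref{env}) is
$C\alpha^3/\{\beta^2[\alpha^2+(\vartheta-\beta)^2]\}$. This is at most
$C\alpha/\beta^2\le5Ch$ for $\vartheta\le2\beta$, and at most $4Ch$ for
$\vartheta>2\beta$. If $\beta<\alpha$, it is
$C\beta/(\beta^2+\Delta^2)$ with $\Delta=|\vartheta-\alpha|$. When
$\beta$ or $\Delta$ is at least $\alpha/2$, we have
$\alpha^2+\vartheta^2\le14(\beta^2+\Delta^2)$, and again $|K|\le Ch$.
Since $\nu\ge h/9$ and $\sum_mP(m|\theta)=1$, all these terms together
contribute at most $C\int_0^\pi h\,d\theta\le C\pi$ to Eq.~(\ref{f2}).

There remains the region $\beta<\alpha/2$, $\Delta<\alpha/2$. The score
can be large there, but no state produces these outcomes often. The
second term of Eq.~(\ref{nu}) gives
\[
\frac{K^2}{\nu}\le\frac{C\beta^2\sqrt{\alpha\Delta}}
{(\beta^2+\Delta^2)^2}\le C\alpha^{1/2}\beta^{-3/2}.
\]
Only spins $J'\ge|m|$ contribute to Eq.~(\ref{P}). By the normalization
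in Eq.~(\ref{ode}), every state therefore satisfies
\[
\int_0^\pi s\,P(m|\theta)\,d\theta\le\frac2{2|m|+1}.
\]
In the present region $s\ge\alpha/\pi$ and $|m|\ge R/\sqrt2$. So each
outcome $m$ contributes at most $C\alpha^{-1/2}\beta^{-3/2}/R$.

Write $\min(|m|,J)=J+1-l$ with $l=1,2,\dots$. Each $l$ belongs to at
most four outcomes, and
\[
\beta^2\ge\sin^2\beta=\frac{J+(l-1)(2J+1-l)}{J(J+1)}\ge\frac{l}{J+1}.
\]
Thus only $l\le l_*=(J+1)\alpha^2/4$ occur, and
\[
\sum_m\beta^{-3/2}\le4\sum_{l\le l_*}\Big(\frac{J+1}{l}\Big)^{3/4}
\le16(J+1)\sqrt{\alpha/2}.
\]
The region contributes at most $C(J+1)/R\le\sqrt3\,C$. This completes
the proof of Eq.~(\ref{main}).

{\em Four- and six-photon cases.} --- The scenarios of
Refs.~\cite{ou,xiang} place the $n$ pairs in orthogonal temporal modes,
with $|n_i\rangle_H|n_i\rangle_V$ in the $i$th mode. Evaluating
$\langle e^{-i\theta S_y}\rangle$ in two ways gives
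\begin{equation}
\sum_Jq_{J0}\,P_J(x)=\prod_iP_{n_i}(x),
\label{scen}
\end{equation}
where $P_J$ is the Legendre polynomial. Comparing leading coefficients,
\[
F=\binom{2n}{n}^{-1}\prod_i\binom{2n_i}{n_i}.
\]
For four photons, $F=1$ in the $4\times1$ case and $2/3$ in the
$2\times2$ case. For six photons, $F=1$, $3/5$, and $2/5$ in the
$6\times1$, $4\times1+2$, and $2\times3$ cases. These three values equal
the ideal six-photon visibilities quoted in Ref.~\cite{xiang}.

The largest zero of $P_J$ increases strictly with $J$. The product in
Eq.~(\ref{scen}) therefore fixes the largest $n_i$, and then all the
others in turn, so distinct scenarios have distinct weights for every
$n$. This does not extend to mixtures of scenarios. Since
$P_2P_1=(P_3+2P_1^3)/3$, no time-insensitive measurement distinguishes
the $4\times1+2$ case from a mixture of the other two. This is why we
estimate the weights rather than the probabilities of scenarios.

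{\em Many-photon case.} --- For $M=0$ the density in Eq.~(\ref{nu})
depends on neither $J$ nor $N$. One data set then gives all $n+1$
weights of a down-conversion state, each to accuracy $\epsilon$, from
$O[\epsilon^{-2}\log(N/\delta)]$ events.

By comparison, each of the $N$ detectors of the NOON-state projection
receives a given photon with probability at most $2/N$. Its coincidence
probability is at most $N!(2/N)^N$, which is exponentially small.

Photon counting behind a fixed balanced beam splitter does better. For
$M=0$ and $\theta=\pi/2$, all photons leave by the same port with
probability $aF$, where $a=2\binom{2n}{n}4^{-n}\le2/\sqrt{\pi n}$. This
bunching signal \cite{bunch} serves well for four or six photons, but
its cost grows with $n$ however the counts are processed. To see this,
note that the outcome $m$ has characteristic function
$\sum_Jq_{J0}P_J(\cos\omega)$. The Gegenbauer connection formula
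\cite{dlmf} gives $\cos n\omega=\sum_{l\le n/2}b_lP_{n-2l}(\cos\omega)$
with
\[
b_l=\frac n2\,(2n-4l+1)\frac{(n-l-1)!}{(3/2)_{n-l}}\,
\frac{(-1/2)_l}{l!},
\]
where $(z)_l$ is the rising factorial. Here $b_0=1/a$, $b_l<0$ for
$l\ge1$, and $\sum_lb_l=1$. For $n\ge2$ the numbers
$w_l=-b_l/(b_0-1)$, $l\ge1$, are thus probabilities, and
\[
P_n(\cos\omega)=a\cos n\omega+(1-a)\sum_{l\ge1}w_lP_{n-2l}(\cos\omega).
\]
The state with $q_{n-2l,0}=w_l$ has $F=0$, yet its counts are within
total variation distance $a$ of those of the ideal state. Telling the
two apart with success probability $2/3$ takes at least
$1/(3a)\ge\sqrt{\pi n}/6$ events.

The uniformly distributed axes of ordinary spin tomography, $\nu=s/2$,
do not give Eq.~(\ref{main}) either. Take $J=M=N/2$ and the ideal state.
Then $t=\sin^2(\theta/2)$ is uniform, $p_J=(1-t)^N$, and
$p_{J-1}=Nt(1-t)^{N-1}$. For $t\le1/(2N)$ the outcome $m=J$ has
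probability at least $1/2$ and score at least $(N+1)/4$. Hence
$\langle f^2\rangle\ge N/64$.

Our bounds count events in which $N$ photons are detected. Loss that is
the same for all modes commutes with the analyzer. Equation (\ref{main})
then applies to the state of the detected photons, whose $M$ need not be
definite. Each counter may also be replaced by $N^2$ equally illuminated
on-off detectors. The $N$ photons then hit distinct detectors with a
known probability that depends only on $m$ and is at least $1/2$.
Randomly discarding events so that this probability is exactly $1/2$
restores Eq.~(\ref{P}).

In summary, each weight that describes the temporal distinguishability
of $N$ photons in two modes, and the fidelity to each Dicke state, can
be measured with a number of events that is independent of $N$ and
optimal up to a constant. We have not optimized that constant, and the
value implied by our inequalities is large. We also leave open the case
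of three or more multiply occupied modes, and whether collective
measurements can certify $F\ge1-\epsilon$ with $O(1/\epsilon)$ events,
as is possible for singly occupied modes \cite{robbio}.

\end{document}
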